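\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\Pb}{\mathsf{P}}
\newcommand{\ALCP}{\mathcal{ALC}(\Pb)}
\newcommand{\FOLP}{\mathsf{FO}(\Pb)}
\newcommand{\CN}{\mathsf{N}_{\mathsf{C}}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\ev}{\operatorname{E}}
\newcommand{\cpl}{\operatorname{Cpl}}
\newcommand{\bind}[3]{#1\,\Pb\lceil #2:#3\rceil}
\newcommand{\at}[2]{#1^{(#2)}}

\title{A Short Proof of the Modal Characterization Theorem\\
for Probabilistic Fuzzy Description Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

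\begin{document}
\maketitle

\begin{abstract}
Probabilistic fuzzy description logic reads the modality
\emph{probably} as an expected truth value. Wild, Schr\"oder,
Pattinson and K\"onig proved a van Benthem theorem for this logic: a
probabilistic fuzzy first-order formula of rank~$n$ that is
non-expansive for behavioural distance is a uniform limit of concepts
of rank at most~$3^n$. We give a short proof whose only outside
ingredient is textbook Kantorovich--Rubinstein duality. The main idea
is to split every state into many equally likely copies, so that a
random successor rarely equals a state that has already been named.
The argument lowers the rank bound from~$3^n$ to the optimal
value~$n$, and it works unchanged over finite models.
\end{abstract}

\section{Introduction}

Saying that something is \emph{probably} the case does not commit the
speaker to a numerical threshold. Fuzzy logic can respect this by
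letting `probably~$C$' hold to the degree given by the expected truth
value of~$C$~\cite{Zadeh68}. The description logic $\ALCP$ combines
this modality with Zadeh's connectives and truncated subtraction
(cf.~\cite{BW05,SP11}). Its concepts are \emph{bisimulation-invariant}
in a metric sense: their values at two states differ by no more than
the behavioural distance of the states.

Wild, Schr\"oder, Pattinson and K\"onig~\cite{WSPK18b,WSPK19} proved a
converse in the style of van Benthem's theorem~\cite{vB76}. Every
bisimulation-invariant formula of rank~$n$ in the first-order logic
$\FOLP$ can be approximated, uniformly over all models, by concepts of
rank at most~$3^n$. One half of their proof shows that invariant
formulae see only a bounded number of steps ahead. It uses Gaifman
neighbourhoods, a probabilistic Ehrenfeucht--Fra\"iss\'e game and
unravelling. The other half approximates properties of bounded depth.
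It identifies four families of pseudometrics, and uses
Kantorovich--Rubinstein duality, versions of the Arzel\`a--Ascoli and
Stone--Weierstra\ss{} theorems, and a final coalgebra.

Of these tools, the proof below keeps only the duality theorem. Its
starting point is that $\FOLP$ can detect a transition between two
named states only by sampling a successor and testing it for equality.
Splitting every state into~$N$ equally likely copies preserves
behaviour, but makes each such test succeed with probability at
most~$1/N$. One induction on formulae then shows that \emph{an
invariant formula of rank~$n$ sees only~$n$ steps ahead}
(Section~\ref{sec:locality}). For the other half, we work with finite
sets of concepts and write down the approximants directly, for all
models at once (Section~\ref{sec:approx}).

We thus obtain the theorem with rank~$n$ in place of~$3^n$, together
with its finite-model version, which is left open in~\cite{WSPK19}.
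The whole proof is in the main text. The appendix adds two examples,
which show that the bound~$n$ is optimal and that approximation cannot
be replaced by equivalence; the latter answers another question
from~\cite{WSPK19}.

\paragraph{Related Work}
The logics, the bisimulation game and Lemma~\ref{lem:morphism} are
taken from~\cite{WSPK18b,WSPK19}. Those papers build on a theorem for
fuzzy modal logic~\cite{WSPK18a}, and both results were later
generalized coalgebraically by Wild and Schr\"oder~\cite{WS21}. The
division into locality and finite-depth definability, which we retain,
comes from Otto's proof~\cite{Otto04} of the theorems of van Benthem
and Rosen~\cite{Rosen97}. In that classical setting the exponential
growth in rank is unavoidable~\cite{Otto04}.

Section~\ref{sec:approx} streamlines known ideas. The cones used there
come from McShane's extension formula~\cite{McShane34}, and they make
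explicit the lattice argument behind the Stone--Weierstra\ss{} step
of~\cite{WSPK18a,WSPK19}. Turning non-expansive test functions into
modal formulae goes back at least to van Breugel and
Worrell~\cite{BW05}; explicit constructions for given pairs of states
appear in~\cite{RvB23,TBBKR26}. Our clocked models are a variant of
truncated unravellings. Copying states is also a standard device in
characterization theorems~\cite{JW96,DO09}. What appears to be new is
the use of copying to make equality negligible, which replaces the
argument by Gaifman locality.

\section{Fuzzy Probabilistic Logics}

We work in the setting of~\cite{WSPK19}, with a finite set~$\CN$ of
atomic concepts and one role~$r$ (for several roles, see
Remark~\ref{rem:roles}). The \emph{concepts} of $\ALCP$ and the
\emph{formulae} of $\FOLP$ are
\begin{align*}
C,D&::=q\mid A\mid C\ominus q\mid\neg C\mid C\sqcap D\mid\Pb C,\\
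\phi,\psi&::=q\mid A(x)\mid x=y\mid\phi\ominus q\mid\neg\phi\mid
\phi\sqcap\psi\mid\exists x.\,\phi\mid\bind{x}{y}{\phi},
\end{align*}
where $q\in\mathbb{Q}\cap[0,1]$ and $A\in\CN$. The last construct
binds~$y$ in~$\phi$. Constants and equalities have \emph{rank}~$0$,
and $A$ and $A(x)$ have rank~$1$. Propositional connectives take the
maximal rank of their arguments, while $\Pb$ and~$\exists$ add~$1$.

A \emph{model}~$\CI$ has a set~$\Delta^\CI$ of \emph{states}, a map
$A\colon\Delta^\CI\to[0,1]$ for each $A\in\CN$, and a map
$r\colon\Delta^\CI\times\Delta^\CI\to[0,1]$ such that each
$r_a=r(a,\cdot)$ sums to~$0$ or to~$1$. In the first case $a$ is
\emph{blocking}; in the second, $r_a$ is a probability distribution
with countable support. A state is always understood to come with its
model, which we omit from the notation.

Truth values lie in $[0,1]$. The constant~$q$ denotes itself, and the
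connectives act by
\[
u\ominus q=\max(u-q,0),\qquad \neg u=1-u,\qquad u\sqcap v=\min(u,v).
\]
The dual~$\sqcup$ of~$\sqcap$ takes maxima, and the empty disjunction
is~$0$. An equality has value~$1$ if it holds and~$0$ otherwise.
Writing $\ev_\pi(f)=\sum_b\pi(b)f(b)$, we put
\begin{align*}
(\Pb C)(a)&=\ev_{r_a}(C), &
(\exists y.\,\phi)(\bar a)&=\textstyle\sup_b\phi(\bar a,b),\\
A(x_i)(\bar a)&=A(a_i), &
(\bind{x_i}{y}{\phi})(\bar a)&=\ev_{r_{a_i}}(\phi(\bar a,\cdot)),
\end{align*}
where $\bar a=(a_1,\dots,a_m)$ lists the values of $x_1,\dots,x_m$ and
bound variables are renamed apart from these.

\section{Behavioural Distances and Games}

Behavioural distance is defined in terms of couplings. A
\emph{coupling} of discrete probability distributions $\pi$ and~$\rho$
is a distribution on pairs whose marginals are $\pi$ and~$\rho$; we
write $\cpl(\pi,\rho)$ for the set of couplings. A real function~$f$
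on a metric space $(X,d)$ is \emph{non-expansive} if
$|f(s)-f(t)|\le d(s,t)$ for all $s,t\in X$. The following special case
of~\cite[Theorem~11.8.2]{Dudley02} is the only result that we use
without proof.

\begin{thm}[Kantorovich--Rubinstein duality]\label{thm:kr}
Let $\pi,\rho$ be probability distributions on a countable metric
space $(X,d)$ with $d\le1$. Then
\[
\inf_{\mu\in\cpl(\pi,\rho)}\ev_\mu(d)
=\sup\{\ev_\pi(f)-\ev_\rho(f)\mid
f\colon X\to[0,1]\text{ non-expansive}\}.
\]
\end{thm}

\noindent (The usual statement allows real-valued~$f$. Since $d\le1$,
adding a constant moves such an~$f$ into $[0,1]$.)

\begin{defn}[Bisimulation game]
Spoiler and Duplicator play on configurations $(a,b,\epsilon)$, where
$a,b$ are states of models $\CI,\CJ$ and $\epsilon\in[0,1]$ is a
\emph{budget}. The first applicable rule below is used.
\begin{enumerate}
\item If $\epsilon=1$, Duplicator wins.
\item If $|A(a)-A(b)|>\epsilon$ for some $A\in\CN$, or if exactly one
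of $a,b$ is blocking, Spoiler wins.
\item If $a$ and~$b$ are both blocking, Duplicator wins.
\item Duplicator chooses $\mu\in\cpl(r_a,r_b)$ and
$\epsilon'\colon\Delta^\CI\times\Delta^\CJ\to[0,1]$ with
$\ev_\mu(\epsilon')\le\epsilon$. Spoiler chooses $(s,t)$ with
$\mu(s,t)>0$, and play continues from $(s,t,\epsilon'(s,t))$.
\end{enumerate}
Infinite plays are won by Duplicator. The \emph{game distance}
$d^G(a,b)$ is the infimum of the budgets~$\epsilon$ for which she has
a winning strategy from $(a,b,\epsilon)$. A formula $\phi(x)$ is
\emph{bisimulation-invariant} if $|\phi(a)-\phi(b)|\le d^G(a,b)$ for
all states $a,b$ of all models.
\end{defn}

A \emph{bounded morphism} $h\colon\CI\to\CJ$ is a map on states that
satisfies $A(h(a))=A(a)$ and $r_{h(a)}(t)=\sum_{h(s)=t}r_a(s)$ for all
$A$, $a$ and~$t$.

\begin{lem}\label{lem:morphism}
If $\phi$ is bisimulation-invariant and $h$ is a bounded morphism,
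then $\phi(a)=\phi(h(a))$.
\end{lem}

\begin{proof}
The states $a$ and $h(a)$ agree on atomic concepts and on being
blocking. Duplicator keeps the play in configurations of the form
$(a,h(a),0)$ by choosing $\mu(s,h(s))=r_a(s)$ and $\epsilon'=0$. Hence
$d^G(a,h(a))=0$.
\end{proof}

Our goal is the following theorem, proved in Section~\ref{sec:main}.
Since $n\le3^n$, it contains the main theorem of~\cite{WSPK19}.

\begin{thm}[Modal characterization]\label{thm:main}
Let $\phi(x)$ be a bisimulation-invariant $\FOLP$-formula of rank at
most~$n$, and let $\epsilon>0$. Then there is an $\ALCP$-concept~$C$
of rank at most~$n$ such that $|\phi(a)-C(a)|\le\epsilon$ for every
state~$a$ of every model. The same holds when both invariance and
approximation are restricted to finite models.
\end{thm}

\noindent We fix~$n$ from now on.

\section{Modal Approximation at Finite Depth}\label{sec:approx}

A finite set~$F$ of concepts defines a pseudometric on the states of
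all models,
\[
d_F(a,b)=\max_{C\in F}|C(a)-C(b)|\qquad(\max\emptyset=0).
\]
We first show that finitely many concepts suffice to approximate all
functions that are nearly non-expansive for~$d_F$.

\begin{lem}[Approximation by cones]\label{lem:cones}
Let $F$ be a finite set of concepts of rank at most~$k$, and let
$\delta>0$. There is a finite set~$F^*$ of concepts of rank at
most~$k$ with the following property. If $X$ is any class of states
and $f\colon X\to[0,1]$ satisfies
\[
|f(a)-f(b)|\le d_F(a,b)+\delta\qquad\text{for all }a,b\in X,
\]
then $f-4\delta\le C\le f$ on~$X$ for some $C\in F^*$.
\end{lem}

\begin{proof}
Choose a finite set $\Gamma\subseteq\mathbb{Q}\cap[0,1]$ that meets
$[u-\delta,u]$ for every $u\in[0,1]$. For $v\in\Gamma^F$ and
$q\in\Gamma$, define the concepts
\[
D_v=\bigsqcup_{B\in F}\bigl((B\ominus v_B)\sqcup
((\neg B)\ominus(1-v_B))\bigr),
\qquad K_{v,q}=(\neg D_v)\ominus(1-q).
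\]
They have rank at most~$k$, and their values are
\[
D_v(a)=\max_{B\in F}|B(a)-v_B|,\qquad K_{v,q}(a)=\max(q-D_v(a),0).
\]
Call the finitely many $K_{v,q}$ \emph{cones}, and let $F^*$ consist
of the disjunctions of sets of cones.

Given~$f$, let $C$ be the disjunction of all cones that are at
most~$f$ on~$X$. Then $C\le f$. To prove $C(b)\ge f(b)-4\delta$ for
$b\in X$, we may assume $f(b)\ge2\delta$. Choose~$v$ with
$D_v(b)\le\delta$, and~$q$ with $f(b)-3\delta\le q\le f(b)-2\delta$.
For each $a\in X$, the triangle inequality gives
$d_F(a,b)\le D_v(a)+\delta$, so
\[
q-D_v(a)\le f(b)-d_F(a,b)-\delta\le f(a).
\]
Thus $K_{v,q}$ is a disjunct of~$C$, and
$C(b)\ge q-D_v(b)\ge f(b)-4\delta$.
\end{proof}

To speak about behaviour up to a given depth, we give each state a
clock that counts down.

\begin{defn}[Clocked model]
For a model~$\CI$, the model~$\hat\CI$ has a state $\at{a}{k}$ for
each $a\in\Delta^\CI$ and each $k\in\{0,\dots,n,\infty\}$. For $k>0$
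we put
\[
A(\at{a}{k})=A(a),\qquad r(\at{a}{k},\at{b}{k-1})=r(a,b),
\]
where $\infty-1=\infty$. All other values of atomic concepts and
of~$r$ are~$0$. In particular, $\at{a}{0}$ is blocking.
\end{defn}

At finite clock values, finitely many concepts control the game
distance.

\begin{lem}\label{lem:game}
For all $k\le n$ and $\delta>0$ there is a finite set~$F$ of concepts
of rank at most~$k$ such that, for all states $a,b$ of all models,
Duplicator wins from $(\at{a}{k},\at{b}{k},\epsilon)$ whenever
$d_F(a,b)+\delta\le\epsilon\le1$. In particular,
\[
d^G(\at{a}{k},\at{b}{k})\le d_F(a,b)+\delta.
\]
\end{lem}

\begin{proof}
We use induction on~$k$. For $k=0$ take $F=\emptyset$: both states are
blocking and all atomic concepts vanish at them. Now suppose that~$F$
works for $k<n$ and~$\delta$, and take $F^*$ from
Lemma~\ref{lem:cones}. As $\delta$ is arbitrary, it suffices to show
that
\[
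H=\CN\cup\{\Pb1\}\cup\{\Pb C\mid C\in F^*\}
\]
works for $k+1$ and~$5\delta$.

Let $d_H(a,b)+5\delta\le\epsilon\le1$. Then atomic concepts differ by
at most~$\epsilon$ at $a$ and~$b$. The concept $\Pb1$ is~$0$ at
blocking states and~$1$ elsewhere, and $d_H(a,b)<1$. So either both
states are blocking and Duplicator wins, or neither is. In the second
case, let~$X$ be the union of the supports of $r_a$ and~$r_b$; we may
assume that the two models are disjoint. Equip the countable set~$X$
with the metric
\[
d(s,t)=\min(d_F(s,t)+\delta,\,1)\quad(s\ne t),\qquad d(s,s)=0.
\]
Theorem~\ref{thm:kr} yields $\mu\in\cpl(r_a,r_b)$ and a non-expansive
$f\colon X\to[0,1]$ with
$\ev_\mu(d)\le\ev_{r_a}(f)-\ev_{r_b}(f)+\delta$. By
Lemma~\ref{lem:cones}, some $C\in F^*$ satisfies $f-4\delta\le C\le f$
on~$X$. Therefore
\[
\ev_\mu(d)\le(\Pb C)(a)-(\Pb C)(b)+5\delta
\le d_H(a,b)+5\delta\le\epsilon.
\]
So at $(\at{a}{k+1},\at{b}{k+1},\epsilon)$, Duplicator may give each
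pair $(\at{s}{k},\at{t}{k})$ of successors the probability $\mu(s,t)$
and the budget $d(s,t)$. This budget is either~$1$ or
$d_F(s,t)+\delta$, so she wins, either at once or by the choice
of~$F$.
\end{proof}

\section{Locality}\label{sec:locality}

It remains to show that an invariant formula of rank at most~$n$
cannot distinguish $a$ from~$\at{a}{n}$. We compare the two in a model
in which every single transition is unlikely.

\begin{defn}[Dilution]
Let $\CI$ be a model and $N>n$ an integer. The model~$\hat\CI_N$ has
the states $(u,j)$, where $u$ is a state of~$\hat\CI$ and
$j\in\{1,\dots,N\}$, with
\[
A(u,j)=A(u),\qquad r((u,j),(u',j'))=r(u,u')/N.
\]
The state $(\at{a}{\ell},j)$ has \emph{origin}~$a$,
\emph{clock}~$\ell$ and \emph{tag}~$j$. Two $m$-tuples $\bar s,\bar t$
of states of~$\hat\CI_N$ are \emph{$k$-similar} if, for all
$i,i'\le m$,
\begin{itemize}
\item $s_i$ and $t_i$ have the same origin, and their clocks are equal
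or both at least~$k$;
\item $s_i=s_{i'}$ if and only if $t_i=t_{i'}$.
\end{itemize}
\end{defn}

\noindent This relation is symmetric, and $k$-similar tuples are
$(k-1)$-similar when $k\ge1$.

\begin{lem}\label{lem:dilution}
Let $\psi(x_1,\dots,x_m)$ be any formula of rank at most~$k$, where
$m+k\le n+1$. If $\bar s$ and~$\bar t$ are $k$-similar $m$-tuples
in~$\hat\CI_N$, then
\[
|\psi(\bar s)-\psi(\bar t)|\le 2nk/N.
\]
\end{lem}

\begin{proof}
We use induction on~$\psi$. Constants and equalities have the same
value at both tuples, and the propositional connectives preserve the
bound. In the remaining cases $k\ge1$. Hence $m\le n$, and for
each~$i$ the clocks of $s_i$ and~$t_i$ are both zero or both positive.
In particular, $A(s_i)=A(t_i)$, which settles the case $\psi=A(x_i)$.

Let $\psi=\exists y.\,\chi$. For every state~$s$ there is a state~$t$
such that $(\bar s,s)$ and $(\bar t,t)$ are $(k-1)$-similar. Indeed,
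if $s=s_i$ for some~$i$, take $t=t_i$. Otherwise give~$t$ the origin
and clock of~$s$, and a tag that does not occur in~$\bar t$; there is
one because $m<N$. By induction,
$\chi(\bar s,s)\le\chi(\bar t,t)+2n(k-1)/N$. Taking suprema and using
symmetry proves the claim.

Let $\psi=\bind{x_i}{y}{\chi}$. Write~$a$ for the common origin of
$s_i$ and~$t_i$, and $\ell,\ell'$ for their clocks. If $a$ is blocking
or $\ell=\ell'=0$, both values of~$\psi$ are~$0$. Otherwise draw~$b$
according to~$r_a$, draw a tag~$j$ uniformly and independently, and
put
\[
s=(\at{b}{\ell-1},j),\qquad t=(\at{b}{\ell'-1},j).
\]
These have distributions $r_{s_i}$ and~$r_{t_i}$, so
$\psi(\bar s)-\psi(\bar t)$ is the expectation of
$\chi(\bar s,s)-\chi(\bar t,t)$. If the tag~$j$ occurs in neither
$\bar s$ nor~$\bar t$, then $s$ is not in~$\bar s$ and $t$ is not
in~$\bar t$, so the extended tuples are $(k-1)$-similar and the
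induction hypothesis applies. The contrary event has probability at
most $2m/N\le2n/N$, and truth values always differ by at most~$1$.
Hence
\[
|\psi(\bar s)-\psi(\bar t)|\le 2n(k-1)/N+2n/N=2nk/N.\qedhere
\]
\end{proof}

\begin{lem}[Locality]\label{lem:locality}
If $\phi(x)$ is bisimulation-invariant and has rank at most~$n$, then
$\phi(a)=\phi(\at{a}{n})$ for every state~$a$ of every model~$\CI$.
\end{lem}

\begin{proof}
The map $\CI\to\hat\CI$ given by $a\mapsto\at{a}{\infty}$ and the map
$\hat\CI_N\to\hat\CI$ that forgets tags are bounded morphisms. The
states $(\at{a}{\infty},1)$ and $(\at{a}{n},1)$ are $n$-similar. By
Lemmas~\ref{lem:morphism} and~\ref{lem:dilution},
\[
|\phi(a)-\phi(\at{a}{n})|
=|\phi((\at{a}{\infty},1))-\phi((\at{a}{n},1))|\le 2n^2/N.
\]
The left-hand side does not depend on~$N$, so it is~$0$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
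Put $\delta=\epsilon/4$, and take~$F$ from Lemma~\ref{lem:game} for
$k=n$. By Lemma~\ref{lem:locality} and invariance, all states $a,b$
satisfy
\[
|\phi(a)-\phi(b)|=|\phi(\at{a}{n})-\phi(\at{b}{n})|
\le d^G(\at{a}{n},\at{b}{n})\le d_F(a,b)+\delta.
\]
Apply Lemma~\ref{lem:cones} to $f=\phi$ on the class of all states of
all models. It gives a concept~$C$ of rank at most~$n$ with
$\phi-\epsilon\le C\le\phi$ everywhere.

For states of a model~$\CI$, invariance has been used only on $\CI$,
$\hat\CI$ and~$\hat\CI_N$, which are finite whenever~$\CI$ is. The
same argument therefore proves the statement for finite models.
\end{proof}

\begin{rem}\label{rem:roles}
With finitely many roles, Spoiler names a role at the start of each
round, and blocking and couplings refer to that role. The proof is the
same: define every role of $\hat\CI$ and~$\hat\CI_N$ as above, and
let~$H$ in Lemma~\ref{lem:game} contain $\Pb\,r.\,1$ and $\Pb\,r.\,C$
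for every role~$r$ and every $C\in F^*$.
\end{rem}

The theorem is sharp in two respects, as we verify in the appendix.

\begin{prop}\label{prop:sharp}
The following hold both over all models and over finite models.
\begin{enumerate}
\item For each $n\ge1$, some bisimulation-invariant formula of
rank~$n$ has uniform distance at least~$1/2$ from every concept of
rank less than~$n$.
\item Some bisimulation-invariant formula is not equivalent to any
concept.
\end{enumerate}
\end{prop}

\section{Conclusions}

The modal characterization of $\ALCP$ follows from an explicit
approximation by cones and two short inductions, one on the depth of
the game and one on formulae. The proof preserves rank and covers
finite models, and the approximation in the statement cannot be
removed.

The contrast with the classical exponential bound has a simple cause:
copying states weakens each probabilistic transition, whereas it
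leaves relational transitions at full strength. Our argument therefore
does not replace the existing proofs for relational fuzzy
logic~\cite{WSPK18a} or for general coalgebras~\cite{WS21}. It would
be interesting to know which other system types admit dilution. We
have also made no attempt to keep the approximating concepts small.

\appendix
\section{Appendix}

\subsection*{Proof of Proposition~\ref{prop:sharp}}

We use two standard facts. First, every concept can be written as a
formula of the same rank: read $A$ at~$x$ as $A(x)$, and $\Pb C$
at~$x$ as $\bind{x}{y}{C(y)}$. Second, concepts are
bisimulation-invariant. To see this, we show by induction on~$C$ that
$|C(a)-C(b)|\le\epsilon$ whenever Duplicator wins from
$(a,b,\epsilon)$. The only case that is not immediate is $\Pb C$ with
$\epsilon<1$ and $a,b$ non-blocking. There, a winning move
$(\mu,\epsilon')$ gives
\[
|(\Pb C)(a)-(\Pb C)(b)|\le\sum_{s,t}\mu(s,t)\,|C(s)-C(t)|
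\le\ev_\mu(\epsilon')\le\epsilon.
\]

\emph{Item 1.} Take a model with a single state~$a$ and $r(a,a)=1$.
The concept $\Pb^n1$ has rank~$n$, and its value is~$1$ at~$a$ and~$0$
at $\at{a}{n-1}$. Every concept of smaller rank has the same value at
these two states, by Lemma~\ref{lem:locality} with $n-1$ in place
of~$n$.

\emph{Item 2.} The formula $\nu(y)=\bind{y}{w}{1}$ is~$0$ at blocking
states and~$1$ elsewhere. Put
\[
\phi(x)=\tfrac14\sqcap\bind{x}{y}{\bind{x}{z}{\nu(y)\sqcap\nu(z)}}.
\]
Let $p(a)=(\Pb\Pb1)(a)$ be the probability of moving from~$a$ to a
non-blocking state. Since $y$ and~$z$ are sampled independently,
$\phi(a)=\min(\frac14,p(a)^2)$. The map $u\mapsto\min(\frac14,u^2)$ is
non-expansive on $[0,1]$ and $p$ is invariant, so $\phi$ is invariant.

For $u\in[0,1]$, consider the model with three states $a,b,c$ in which
all atomic concepts vanish, $c$ is blocking, $r(b,b)=1$, $r(a,b)=u$
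and $r(a,c)=1-u$. For any concept~$C$, the values $C(b)$ and $C(c)$ do
not depend on~$u$, so $(\Pb C)(a)=uC(b)+(1-u)C(c)$ is affine in~$u$.
Every concept is a propositional combination of constants, atomic
concepts and concepts $\Pb C$. Its value at~$a$ is therefore a
piecewise affine function of~$u$ with finitely many pieces. But
$\phi(a)=u^2$ for all $u\le\frac12$, so no concept agrees with~$\phi$
on all these models.\qed

\end{document}
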